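\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\let\pa=\partial
\let\ve=\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Supercritical polyharmonic heat equations]
{Decay of global solutions to supercritical polyharmonic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\pa_tu+(-\Delta)^mu=|u|^{p-1}u$ on $\R^n$, with $m\ge2$ and $p$ above the Sobolev exponent. We prove that every global solution with bounded data in the critical Lebesgue space tends to zero in that space, and decays in $L^\infty$ faster than the self-similar rate. No smallness, sign or symmetry is assumed. Moreover, a solution with data in $\dot H^m$ can blow up only before a time determined by the norm of the data. Consequently the set of global data is open, and threshold solutions blow up in finite time. The known proofs for $m=1$ use comparison arguments or a parabolic monotonicity formula. Our proof uses neither.
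\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large global solutions of the Cauchy problem
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
\pa_tu+(-\Delta)^mu=F(u):=|u|^{p-1}u,\qquad(t,x)\in\R^+\times\R^n,\\
u|_{t=0}=u_0,
\end{array}
\right.
\end{equation}
where $u$ is real valued and $m$ is an integer. We work in the Sobolev supercritical range
\begin{equation}\label{range}
n>2m,\qquad p>p_S:=\frac{n+2m}{n-2m}.
\end{equation}
Each $u_0\in L^\infty$ generates a unique maximal mild solution, which is bounded on compact subintervals of $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_\infty$ is unbounded as $t\to T^*$. The solution is called global if $T^*=\infty$. Set
\begin{equation}\label{exponents}
\alpha=\frac{2m}{p-1},\qquad q=\frac n\alpha,\qquad d=n-2m-2\alpha=n-2m\,\frac{p+1}{p-1}.
\end{equation}
The equation is invariant under $u\mapsto\ell^\alpha u(\ell^{2m}t,\ell x)$, and so is the $L^q$ norm of the data. The energy scales like $\ell^{-d}$. The condition $p>p_S$ means that $d>0$, or equivalently that $q>p+1$.

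Small data give global solutions that decay, and data of negative energy give blow-up in finite time \cite{Levine}. Is there a third kind of behavior, such as blow-up in infinite time or a global solution that stays away from zero? For $m=1$ this question goes back to Ni, Sacks and Tavantzis \cite{NST}, and it is well understood. Radial solutions were treated in \cite{GV,MM}. Without symmetry, Chou, Du and Zheng \cite{CDZ} and Blatt and Struwe \cite{BS} proved that all global solutions in bounded convex domains decay. Souplet \cite{Souplet} proved the corresponding result in $\R^n$: if $u_0$ is bounded and $\nabla u_0$ decays suitably, then every global solution satisfies
\begin{equation}\label{m1}
\lim_{t\to\infty}t^{\frac1{p-1}}\|u(t)\|_\infty=0.
\end{equation}
Some decay of the data is necessary, by the examples of Pol\'a\v cik and Yanagida \cite{PY}. The radial results rely on intersection comparison. The nonradial ones rely on the monotonicity formula of Giga and Kohn \cite{GK}, or on a variant of it, which bounds a critical Morrey norm of the solution.

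For $m\ge2$ there is no comparison principle, and no counterpart of the Giga--Kohn formula is known. Even the local energy balance is hard to use, since its flux contains $\nabla^{2m-1}u$. Global existence and decay have been obtained for small data, starting with \cite{GP,CM}; see also \cite{IKO} for singular data. In particular, Gazzola and Grunau \cite{GG2} treated, for $m=2$, small data with the borderline decay $|x|^{-\alpha}$. We know of no result that describes arbitrary global solutions of \eqref{eq} when $m\ge2$ and $p>p_S$.

Our purpose is to give such a description, for every order and in the whole range \eqref{range}. We measure the tail of the data by the scale invariant quantity
$$\varkappa(u_0):=\limsup_{s\to0^+}\ s\,\bigl|\{|u_0|>s\}\bigr|^{1/q}.$$
It vanishes if $u_0\in L^q$, and also if $u_0(x)=o(|x|^{-\alpha})$ at infinity. It is not affected by changing $u_0$ on a bounded set.

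\begin{thm}\label{thm1}
Let $m\ge2$ and assume \eqref{range}. There are $\varkappa_0,C>0$, depending only on $n,m,p$, with the following property. Let $u_0\in L^\infty(\R^n)$ satisfy $\varkappa(u_0)\le\varkappa_0$, and suppose that the solution $u$ of \eqref{eq} is global. Then $u$ is bounded and
\begin{equation}\label{decay}
\limsup_{t\to\infty}t^{\frac1{p-1}}\|u(t)\|_\infty\le C\varkappa(u_0).
\end{equation}
If $u_0\in L^q\cap L^\infty$ and $u$ is global, then
\begin{equation}\label{decayq}
\lim_{t\to\infty}\Bigl(\|u(t)\|_q+t^{\frac1{p-1}}\|u(t)\|_\infty\Bigr)=0.
\end{equation}
\end{thm}

For data in $\dot H^m\subset L^{2n/(n-2m)}$ the waiting time can be estimated. After that time, the solution obeys the smoothing estimate of the linear equation.

\begin{thm}\label{thm2}
Let $m\ge2$ and assume \eqref{range}. There is $C_1=C_1(n,m,p)$ with the following property. Let $0\neq u_0\in\dot H^m\cap L^\infty$, and put $T_0=C_1\|\nabla^mu_0\|_2^{4m/d}$. Then either $T^*\le T_0$, or $T^*=\infty$ and
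\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C_1\,t^{-\frac{n-2m}{4m}}\|\nabla^mu_0\|_2\qquad\text{for all }t\ge T_0.
\end{equation}
\end{thm}

\begin{rmk}
Both theorems fail for $p=p_S$, since a multiple of $(1+|x|^2)^{-(n-2m)/2}$ is then a steady state. The bound on $\varkappa(u_0)$ cannot be removed: for $m=2$ and every $p>p_S$ there are positive steady states comparable to $|x|^{-\alpha}$ at infinity \cite{GG1}. The form of $T_0$ is forced by scaling. Note also that Theorem \ref{thm2} is not a small data result. By rescaling a solution that blows up, one finds such solutions with $\|\nabla^mu_0\|_2$ arbitrarily small.
\end{rmk}

\begin{rmk}
We write $u=z+w$, where $z$ is a small solution and $w$ has finite energy, and we look for times at which $w$ is small. This is the splitting of Calder\'on \cite{Cal}, in the way Gallagher, Iftimie and Planchon \cite{GIP} used it for global Navier--Stokes flows. Here, however, a good time gives smallness only in supercritical norms, which does not imply regularity.

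The new ingredient is Proposition \ref{static}. It shows that, at a good time, the potential energy of $w$ is a small fraction of the quantities we control. We can then move the low frequencies of $w$ into $z$, and what remains is smaller than before, even at half the length scale. Infinitely many such steps take a finite time and exhaust $w$.

The proof of Proposition \ref{static} starts from the Pohozaev computation behind the stationary monotonicity formulas of Pacard \cite{Pacard} for $m=1$ and of D\'avila, Dupaigne, Wang and Wei \cite{DDWW} for $m=2$. We do not look for a monotone quantity. We keep the errors, and bound them after averaging over the base point against the energy density. The argument is global in space, and it does not give a local partial regularity theory.
\end{rmk}

The two theorems determine what happens at the threshold of global existence. For $m=1$, see \cite{CDZ,BS,Souplet}.

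\begin{cor}\label{cor}
Let $m\ge2$ and assume \eqref{range}. Let $\cG$ be the set of $u_0\in L^q\cap L^\infty$ whose solution is global.
\begin{itemize}
\item[(i)] $\cG$ is relatively open in $L^q\cap L^\infty$ for the $L^q$ norm.
\item[(ii)] Let $0\ne\varphi\in H^m\cap L^\infty$, and let $\lambda^*$ be the supremum of those $\lambda$ for which $\lambda'\varphi\in\cG$ whenever $0\le\lambda'<\lambda$. Then $0<\lambda^*<\infty$, and the solution with data $\lambda^*\varphi$ blows up in finite time. It extends to a global distributional solution, which satisfies \eqref{smooth} with $u_0=\lambda^*\varphi$ for almost every $t\ge T_0$.
\end{itemize}
\end{cor}

We close the introduction by fixing the notation.

\noindent{\bf Notations:} Constants $C,c>0$ depend only on $n,m,p$ unless stated otherwise. We write $\|\cdot\|_r$ for the $L^r(\R^n)$ norm, $\nabla^j$ for the full tensor of derivatives of order $j$, and $\cW=W^{2m,\infty}(\R^n)$. Put $\cT_\ell f(x)=\ell^\alpha f(\ell x)$. Then $\|\cT_\ell f\|_q=\|f\|_q$ and
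\begin{equation}\label{scaling}
\|\nabla^j\cT_\ell f\|_2=\ell^{-\frac d2-(m-j)}\|\nabla^jf\|_2,\qquad
\|\nabla^j\cT_\ell f\|_\infty=\ell^{\alpha+j}\|\nabla^jf\|_\infty.
\end{equation}
To apply a statement \emph{at scale $\ell$ from time $t_0$} means to apply it to the solutions $\cT_\ell u(t_0+\ell^{2m}t)$ and $\cT_\ell z(t_0+\ell^{2m}t)$.

\section{Some Technical Lemmas}

\subsection{Bounded solutions}
The operator $S(t)=e^{-t(-\Delta)^m}$ is convolution with $t^{-n/2m}k(t^{-1/2m}x)$, where $k$ is a Schwartz function. Hence
\begin{equation}\label{semi}
\|\nabla^jS(t)f\|_s\le C_j\,t^{-\frac j{2m}-\frac n{2m}(\frac1r-\frac1s)}\|f\|_r,\qquad1\le r\le s\le\infty.
\end{equation}
In particular, bounded mild solutions are continuous for $t>0$.

\begin{lem}\label{local}
There are $\eta_0,C_0>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $\|z_0\|_\infty\le\eta_0$, then the solution $z$ with data $z_0$ exists on $[0,2]$, and
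$$\sup_{t\le2}\|z(t)\|_\infty+\|z(1)\|_{\cW}\le C_0\|z_0\|_\infty.$$
\item[(ii)] Let $0=t_1<\dots<t_k<2$ and $v_1,\dots,v_k\in\cW$, with $\eta:=\sum_i\|v_i\|_{\cW}\le\eta_0$. Then the equation
\begin{equation}\label{kick}
z(t)=\sum_{t_i\le t}S(t-t_i)v_i+\int_0^tS(t-s)F(z(s))\,ds
\end{equation}
has a unique bounded solution on $[0,2]$. It solves the equation in \eqref{eq} between the times $t_i$, it jumps by $v_i$ at $t_i$, and away from the jumps $\|z(t)\|_{\cW}+\|\pa_tz(t)\|_\infty\le C_0\eta$. The bound on $\|z(t)\|_\cW$ also holds at $t=t_i$.
\end{itemize}
\end{lem}

\begin{proof}
Existence and the $L^\infty$ bounds follow from a contraction in $L^\infty((0,2)\times\R^n)$, and uniqueness from Gronwall's inequality. By \eqref{semi}, $\|\nabla z(t)\|_\infty$ is at most $Ct^{-1/2m}\|z_0\|_\infty$ in case (i), and at most $C\eta$ in case (ii). Since $F$ is $C^1$, the same bounds hold for $\nabla F(z)$. For $1\le j\le2m$ we have
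$$\|\nabla^jS(t-s)F(z(s))\|_\infty\le C(t-s)^{-\frac{j-1}{2m}}\|\nabla F(z(s))\|_\infty,$$
which is integrable in $s$. This gives the bounds in $\cW$. The bound on $\pa_tz$ then follows from the equation.
\end{proof}

\begin{lem}\label{diff}
Let $u,z$ be bounded solutions on $[0,\tau]$, and let $w=u-z$. If $w(0)\in L^2$, then $w(t)\in H^m$ for $0<t\le\tau$. If $w(0)\in H^m$, then
$$w\in C([0,\tau];H^m)\cap L^2(0,\tau;H^{2m})\cap H^1(0,\tau;L^2).$$
\end{lem}

\begin{proof}
The function $w$ is the unique bounded mild solution of $\pa_tw+(-\Delta)^mw=Vw$, for some bounded $V$. The Picard iterates for this linear equation converge in $L^\infty_t(L^2\cap L^\infty)$. Hence $Vw\in L^\infty_tL^2$, and the claims follow from Plancherel's theorem.
\end{proof}

\subsection{The truncated nonlinearity}
Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. For $|z|\le1$ and $s\in\R$, define
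$$H(z,s)=\chi(s)\bigl(F(z+s)-F(z)\bigr),\qquad G(z,s)=\int_0^sH(z,s')\,ds',$$
and $h(z,s)=F(z+s)-F(z)-H(z,s)$. Both $H$ and $G$ are $C^1$, and they vanish for $|s|\le1$. Let $R(s)=s^2$ for $|s|\le1$ and $R(s)=|s|^p$ for $|s|\ge1$.

\begin{lem}
For $|z|\le1$, $s\in\R$ and $0<\sigma\le1$, we have
\begin{gather}
G\ge0,\qquad|H|\le C|s|^p,\qquad|h|\le C|s|,\label{N1}\\
\bigl|sH-|s|^{p+1}\bigr|+\bigl|(p+1)G-|s|^{p+1}\bigr|+|\pa_zG|\le CR(s),\label{N2}\\
R(s)\le\sigma|s|^{p+1}+\sigma^{-p}s^2.\label{N3}
\end{gather}
\end{lem}

\begin{proof}
The bounds \eqref{N1} hold because $F$ is increasing and $C^1$, with $|F'(s)|=p|s|^{p-1}$. For $|s|\le1$, \eqref{N2} and \eqref{N3} are immediate. For $|s|\ge1$, \eqref{N2} follows from $|H-F(s)|+|\pa_zH|\le C(1+|s|^{p-1})$, and \eqref{N3} follows by separating the cases $|s|\ge1/\sigma$ and $|s|\le1/\sigma$.
\end{proof}

\subsection{A Hardy type inequality}
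The next lemma is a trace inequality of Fefferman--Phong type, see \cite{Fef}. In the form that we need, it has a short proof.

\begin{lem}\label{hardy}
Let $a(y,\rho)$ be measurable on $\R^n\times(0,1)$. Assume that $0\le a\le M$, and that
$$\int_Ba(y,\rho)\,dy\le M\rho^{n-d}r^d\qquad\text{for every ball $B$ of radius }r\ge\rho.$$
Let $1\le j\le m$ and $\omega_j(y)=\int_0^1a(y,\rho)\rho^{-j-1}\,d\rho$. Then every $f\in H^j$ satisfies
\begin{equation}\label{H}
\int_0^1\!\!\int a(y,\rho)|f(y)|^2\,dy\,\frac{d\rho}{\rho^{2j+1}}\le CM\|\nabla^jf\|_2^2,
\qquad\|\omega_jf\|_2\le CM\|\nabla^jf\|_2.
\end{equation}
\end{lem}

\begin{proof}
We may take $M=1$. Let $f=\sum_Nf_N$ be a Littlewood--Paley decomposition, with $N\in2^{\mathbb Z}$. Each $f_N$ is reproduced by convolution with a Schwartz function at scale $1/N$. By the Cauchy--Schwarz inequality,
$$|f_N(y)|^2\le C\int N^n(1+N|y-x|)^{-n-1}|f_N(x)|^2\,dx.$$
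If $\rho N\le1$, we sum the hypothesis on $a$ over the balls of radii $2^i/N$, $i\ge0$, and obtain
$$\int a(y,\rho)|f_N|^2\,dy\le C(\rho N)^{n-d}\|f_N\|_2^2.$$
If $\rho N\ge1$, we use $a\le1$. Since $(n-d)/2=m+\alpha\ge j+\alpha$, it follows that
$$\rho^{-j}\bigl\|a(\cdot,\rho)^{1/2}f\bigr\|_2\le C\sum_N\min\bigl\{(\rho N)^\alpha,(\rho N)^{-1}\bigr\}N^j\|f_N\|_2.$$
Schur's test gives the first inequality in \eqref{H}. The second follows from the first, because
$$\omega_j(y)^2\le2\int_0^1a(y,\rho)\rho^{-j-1}\int_\rho^1s^{-j-1}\,ds\,d\rho\le2\int_0^1a(y,\rho)\frac{d\rho}{\rho^{2j+1}}.\qedhere$$
\end{proof}

\section{The Proof of the fixed-time estimate}

This section contains the main estimate of the paper. Time plays no role in it.

\begin{prop}\label{static}
Let $z$ be a Lipschitz function on $\R^n$ with $|z|\le1$ and $|\nabla z|\le1$. Let $w\in H^{2m}\cap L^\infty$ and $g\in L^2$ satisfy
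\begin{equation}\label{ell}
(-\Delta)^mw=H(z,w)+g,
\end{equation}
and suppose that
$$\|w\|_{H^m}^2+\|w\|_{p+1}^{p+1}+\|g\|_2^2\le\cN$$
for some $0<\cN\le\frac12$. Then
\begin{equation}\label{gain}
\|w\|_{p+1}^{p+1}\le\frac{C\cN}{|\log\cN|}.
\end{equation}
The constant does not depend on $\|w\|_\infty$ or on $\|w\|_{H^{2m}}$.
\end{prop}

We prove this in three steps. First we show that the scaled energy of balls is monotone up to errors. Then we average the errors over the centers of the balls. Finally we estimate the potential energy on the set where the scaled energy is small.

Fix a smooth, radial, nonincreasing function $\phi$, supported in the unit ball and equal to $1$ on $B_{1/2}(0)$. Define
$$\mu=|\nabla^mw|^2+|w|^{p+1},\qquad\Theta(x,\rho)=\rho^{-d}\int\phi\Bigl(\frac{y-x}\rho\Bigr)\mu(y)\,dy.$$

\subsection{Monotonicity with errors}
We claim that, for all $x\in\R^n$ and $0<\rho\le1$,
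\begin{equation}\label{mono}
-\rho\,\pa_\rho\Theta(x,\rho)\le C\rho^{-d}\int_{B_\rho(x)}e_\rho(y)\,dy,
\end{equation}
where
$$e_\rho=\sum_{j=1}^m\rho^{-j}|\nabla^mw|\,|\nabla^{m-j}w|+\rho^{-1}w^2+\rho^{1/p}\bigl(\mu+g^2+|\nabla w|^2\bigr).$$
We may assume that $x=0$. Write $\phi_\rho(y)=\phi(y/\rho)$ and $X(y)=\phi_\rho(y)\,y$, so that $|\nabla^kX|\le C\rho^{1-k}$. Let $\mathrm{Err}$ denote any quantity whose absolute value is at most $C\int_{B_\rho(0)}e_\rho$. By \eqref{N3} with $\sigma=\rho^{1/p}$, and by Young's inequality,
\begin{equation}\label{err}
R(w)+|g|\bigl(|w|+\rho|\nabla w|\bigr)\le Ce_\rho.
\end{equation}

Let $\psi$ be either $\phi_\rho$ or $\dive X$. In both cases $|\nabla^k\psi|\le C\rho^{-k}$. Testing \eqref{ell} with $\psi w$, and using \eqref{N2} and \eqref{err}, we find
\begin{equation}\label{nehari}
\int\psi\,|\nabla^mw|^2=\int\psi\,|w|^{p+1}+\mathrm{Err}.
\end{equation}

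Next we test \eqref{ell} with $X\cdot\nabla w$, which belongs to $H^{2m-1}\subset H^m$. In the Leibniz expansion of $\nabla^m(X\cdot\nabla w)$, a term with $j+1\ge2$ derivatives on $X$ is bounded by $C\rho^{-j}|\nabla^{m-j}w|$. Hence the left side of \eqref{ell} gives
$$-\frac12\int|\nabla^mw|^2\dive X+m\sum_{i,k}\int\pa_iX^k\ \pa_i\nabla^{m-1}w\cdot\pa_k\nabla^{m-1}w+\mathrm{Err}.$$
Here $\pa_iX^k=\phi_\rho\delta_{ik}+y_k\pa_i\phi_\rho$. The matrix $(y_k\pa_i\phi_\rho)$ is symmetric and nonpositive, because $\phi$ is radial and nonincreasing. So the middle term is at most $m\int\phi_\rho|\nabla^mw|^2$. On the right side of \eqref{ell}, the term with $g$ is an error by \eqref{err}, while
\begin{align*}
\int H(z,w)\,X\cdot\nabla w&=-\int G(z,w)\dive X-\int\pa_zG(z,w)\,X\cdot\nabla z\\
&=-\frac1{p+1}\int|w|^{p+1}\dive X+\mathrm{Err}
\end{align*}
by \eqref{N2} and \eqref{err}. We conclude that
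$$\int\Bigl(\frac{|\nabla^mw|^2}2-\frac{|w|^{p+1}}{p+1}\Bigr)\dive X-m\int\phi_\rho|\nabla^mw|^2\le\mathrm{Err}.$$
By \eqref{nehari}, we may replace both $|\nabla^mw|^2$ and $|w|^{p+1}$ by $\mu/2$ in this inequality. Now $\dive X=n\phi_\rho+y\cdot\nabla\phi_\rho$, and \eqref{exponents} says that $n-m\bigl(\frac12-\frac1{p+1}\bigr)^{-1}=d$. Therefore
$$\int\bigl(d\,\phi_\rho+y\cdot\nabla\phi_\rho\bigr)\mu\le\mathrm{Err}.$$
The left side equals $-\rho^{d+1}\pa_\rho\Theta(0,\rho)$, so \eqref{mono} is proved.

\subsection{Averaging over the center}
For $0<\rho\le1$, put
$$\Theta^+(x,\rho)=\cN+\sup_{s\ge\rho}\Theta(x,s),\qquad\Theta^*(x)=\lim_{\rho\to0}\Theta^+(x,\rho)\in[\cN,\infty].$$
We claim that
\begin{equation}\label{entropy}
\int\mu(x)\log\frac{\Theta^*(x)}{\cN}\,dx\le C\cN.
\end{equation}
Since $d>0$ and $\int\mu\le\cN$, we have $\Theta^+(x,1)\le2\cN$. The function $\Theta^+(x,\cdot)$ is locally Lipschitz and nonincreasing, and $-\pa_\rho\Theta^+\le(-\pa_\rho\Theta)_+$ almost everywhere. Dividing \eqref{mono} by $\Theta^+$ and integrating in $\rho$, we get
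$$\log\frac{\Theta^*(x)}{2\cN}\le C\int_0^1\frac{\rho^{-d}}{\Theta^+(x,\rho)}\int_{B_\rho(x)}e_\rho(y)\,dy\,\frac{d\rho}\rho.$$
We multiply by $\mu(x)$ and integrate in $x$. By Tonelli's theorem,
\begin{equation}\label{avg}
\int\mu\log\frac{\Theta^*}{\cN}\le\cN\log2+C\int_0^1\!\!\int a(y,\rho)\,e_\rho(y)\,dy\,\frac{d\rho}\rho,
\end{equation}
where
$$a(y,\rho)=\rho^{-d}\int_{B_\rho(y)}\frac{\mu(x)}{\Theta^+(x,\rho)}\,dx.$$

The division by $\Theta^+$ makes this weight admissible in Lemma \ref{hardy}, with a constant that does not depend on $w$. Indeed, let $B$ be a ball of radius $r\ge\rho$. For every $x\in B$ we have $B\subset B_{2r}(x)$, and hence
$$\Theta^+(x,\rho)\ge\Theta(x,4r)\ge(4r)^{-d}\int_B\mu.$$
It follows that
\begin{equation}\label{frost}
\int_B\frac{\mu(x)}{\Theta^+(x,\rho)}\,dx\le(4r)^d.
\end{equation}
Taking $B=B_\rho(y)$ gives $a\le4^d$. Applying \eqref{frost} to the double of $B$ gives
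$$\int_Ba(y,\rho)\,dy\le C\rho^{n-d}r^d.$$

We can now bound the three parts of $e_\rho$ in \eqref{avg}. By the second inequality in \eqref{H}, the first part contributes at most
$$\sum_{j=1}^m\|\nabla^mw\|_2\,\|\omega_j\nabla^{m-j}w\|_2\le C\|\nabla^mw\|_2^2.$$
By the first inequality in \eqref{H} with $j=1$, the part $\rho^{-1}w^2\le\rho^{-2}w^2$ contributes at most $C\|\nabla w\|_2^2$. The last part contributes at most $C\cN$, because $a$ is bounded and $\rho^{1/p-1}$ is integrable. This proves \eqref{entropy}.

\subsection{The proof of \eqref{gain}}
On the set $U=\{\Theta^*>\cN^{1/2}\}$ we have $\log(\Theta^*/\cN)\ge\frac12|\log\cN|$, and this logarithm is nonnegative everywhere. Thus \eqref{entropy} gives
\begin{equation}\label{bad}
\int_U|w|^{p+1}\le\int_U\mu\le\frac{C\cN}{|\log\cN|}.
\end{equation}
Outside $U$ we use the pointwise argument of Hedberg \cite{Hedberg} and Adams \cite{Adams}. For almost every $x$,
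$$|w(x)|\le C\int|x-y|^{m-n}|\nabla^mw(y)|\,dy.$$
Let $M(x)$ be the Hardy--Littlewood maximal function of $|\nabla^mw|$. The region $|y-x|<r$ contributes at most $Cr^mM(x)$. Since $\int_{B_s(x)}\mu\le(2s)^d\Theta^*(x)$ for all $s>0$, the annulus $s\le|y-x|<2s$ contributes at most
$$Cs^{m-\frac n2+\frac d2}\Theta^*(x)^{1/2}=Cs^{-\alpha}\Theta^*(x)^{1/2}.$$
Hence $|w(x)|\le C\bigl(r^mM(x)+r^{-\alpha}\Theta^*(x)^{1/2}\bigr)$ for every $r>0$. We optimize in $r$ and use $\alpha/(m+\alpha)=2/(p+1)$, which yields
$$|w(x)|^{p+1}\le C\,\Theta^*(x)^{\frac{p-1}2}M(x)^2.$$
By the maximal theorem, $\int_{\R^n\setminus U}|w|^{p+1}\le C\cN^{1+\frac{p-1}4}$. Together with \eqref{bad}, this proves Proposition \ref{static}.\qed

\section{The Proof of the smoothing estimate \eqref{smooth}}

In the next two lemmas we assume that $u$ and $z$ are bounded solutions on $[0,2]$, with
\begin{equation}\label{hyp}
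|z|\le1,\qquad|\nabla z|\le1,\qquad|\pa_tz|\le1,\qquad w(0)\in H^m,\quad\text{where }w=u-z.
\end{equation}
By Lemma \ref{diff}, for almost every $t$ the following identity holds in $L^2$:
\begin{equation}\label{weq}
\pa_tw+(-\Delta)^mw=H(z,w)+h(z,w).
\end{equation}
None of the constants in our estimates will depend on $\|u\|_\infty$.

\subsection{The energy estimate}
The energy has no sign. We bound it from below on $[0,1]$ by adapting Levine's concavity argument \cite{Levine}. This is where we use that $u$ survives until time $2$.

\begin{lem}\label{energy}
Under the assumptions \eqref{hyp}, we have
$$\int_0^1\Bigl(\|\pa_tw\|_2^2+\|w\|_{H^m}^2+\|w\|_{p+1}^{p+1}\Bigr)dt\le C\|w(0)\|_{H^m}^2.$$
\end{lem}

\begin{proof}
Put
$$y=\tfrac12\|w\|_2^2,\quad A=\|\nabla^mw\|_2^2,\quad B=\|w\|_{p+1}^{p+1},\quad D=\|\pa_tw\|_2^2,$$
and $\cE=\frac12A-\int G(z,w)$. Since $w$ is bounded, Lemma \ref{diff} shows that $y$ and $\cE$ are absolutely continuous. From \eqref{weq},
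$$y'=-A+\int w(H+h),\qquad\cE'=-D+\int h\,\pa_tw-\int\pa_zG\,\pa_tz.$$
We also have $|y'|\le\sqrt{2yD}$. Let $\theta=(p+3)/2$, so that $2<\theta<p+1$. Using \eqref{N1}, \eqref{N2}, and \eqref{N3} with a small $\sigma$, we obtain
\begin{equation}\label{E1}
\begin{split}
y'+\theta\cE&\ge\Bigl(\frac\theta2-1\Bigr)A+\Bigl(1-\frac\theta{p+1}\Bigr)B-C\int R(w)-Cy\\
&\ge c(A+B)-Cy.
\end{split}
\end{equation}
Similarly $\cE'\le-D+C(\sqrt{yD}+B+y)$. Bounding $B$ by \eqref{E1}, we get
\begin{equation}\label{E2}
\cE'\le-D+C\bigl(\sqrt{yD}+y+\cE_+\bigr).
\end{equation}

We claim that, for a large constant $L=L(n,m,p)$,
\begin{equation}\label{lower}
\cE(t)\ge-Ly(t)\qquad\text{for }0\le t\le1.
\end{equation}
This is trivial when $y(t)=0$. Where $y>0$, let $\xi=-\cE/y$, and suppose that $\xi(t_0)>L$ for some $t_0\le1$. Fix $\sigma\in(0,1)$ such that $\beta:=(1-\sigma)(\theta-\sigma)/2>1$. If $L$ is large, then as long as $\xi\ge L$, \eqref{E1} gives
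$$y'\ge(\theta-\sigma)\xi y\ge\xi y.$$
In particular $y$ increases, and $D\ge(y')^2/(2y)\ge L^2y/2$. After enlarging $L$, we deduce from \eqref{E2} that
$$-\cE'\ge(1-\sigma)D\ge(1-\sigma)\frac{(y')^2}{2y}\ge\beta\,\xi y'.$$
Therefore
$$\xi'=\frac{-\cE'-\xi y'}y\ge(\beta-1)\,\xi\,\frac{y'}y\ge(\beta-1)\xi^2.$$
So $\xi$ stays above $L$. If $L>1/(\beta-1)$, then $\xi$ tends to infinity before time $t_0+1\le2$. But $\xi\le y^{-1}\int G(z,w)$ is bounded above on $[0,2]$, because $w$ is bounded there. This contradiction proves \eqref{lower}.

Now let $\Phi=\cE+(L+1)y$. On $[0,1]$ we have $\Phi\ge y$ and $\Phi\ge\cE_+$. Thus \eqref{E2} gives $\Phi'\le-\frac12D+C\Phi$. Since $G\ge0$, we also have $\Phi(0)\le C\|w(0)\|_{H^m}^2$. By Gronwall's inequality,
$$\sup_{[0,1]}\Phi+\int_0^1D\,dt\le C\|w(0)\|_{H^m}^2.$$
Finally, \eqref{E1} gives $A+B\le C(D+\Phi)$, and the lemma follows.
\end{proof}

\subsection{Reducing the remainder}

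\begin{lem}\label{step}
For every $\delta\in(0,1)$ there are $\ve_\delta,C_\delta>0$ with the following property. Assume \eqref{hyp}, and let $\|w(0)\|_{H^m}\le\ve$ with $0<\ve\le\ve_\delta$. Then there are a time $\tau\in[\frac12,1]$ and a decomposition $w(\tau)=v+\tilde w$ such that
$$\|v\|_{\cW}\le C_\delta\,\ve,\qquad\|\tilde w\|_{H^m}\le\delta\ve.$$
\end{lem}

\begin{proof}
Let $g=h(z,w)-\pa_tw$. By Lemma \ref{energy} and \eqref{N1}, we can choose $\tau\in[\frac12,1]$ such that $w(\tau)\in H^{2m}$, the equation \eqref{ell} holds at time $\tau$, and
$$\|w\|_{H^m}^2+\|w\|_{p+1}^{p+1}+\|g\|_2^2\le C\ve^2.$$
From now on all functions are evaluated at time $\tau$. If $\ve$ is small, Proposition \ref{static} gives
$$\|w\|_{p+1}^{p+1}\le\frac{C\ve^2}{|\log\ve|}.$$

For $\Lambda\ge1$, let $P_\Lambda$ be the Fourier multiplier with symbol $\phi(\zeta/(2\Lambda))$, and let $Q=I-P_\Lambda$. The operator $Q$ is self-adjoint, it is bounded on $L^2$ and on $L^{p+1}$ uniformly in $\Lambda$, and its symbol vanishes for $|\zeta|\le\Lambda$. Testing \eqref{ell} with $Q^2w$ and using $|H|\le C|w|^p$, we find
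$$\|\nabla^mQw\|_2^2\le C\|w\|_{p+1}^{p+1}+C\Lambda^{-m}\|g\|_2\|\nabla^mQw\|_2.$$
Consequently
$$\|Qw\|_{H^m}^2\le C\ve^2\bigl(|\log\ve|^{-1}+\Lambda^{-2m}\bigr).$$
We first choose $\Lambda$ large and then $\ve_\delta$ small, so that the right side is at most $\delta^2\ve^2$. Set $\tilde w=Qw$ and $v=P_\Lambda w$. By Bernstein's inequality, $\|v\|_{\cW}\le C\Lambda^{2m+n/2}\|w\|_2\le C_\delta\ve$.
\end{proof}

\subsection{The iteration}

\begin{prop}\label{eps}
There is $\ve_*>0$ with the following property. Let $u$ be a bounded solution on $[0,1]$. Suppose that $u(0)=z_0+w_0$, with
$$\ve:=\|z_0\|_{\cW}+\|w_0\|_{H^m}\le\ve_*.$$
Then $\|u(1)\|_\infty\le C\ve$.
\end{prop}

\begin{proof}
We may assume that $\ve>0$. For $k\ge1$, set
$$\ell_k=2^{-k},\qquad\gamma=2^{-\alpha-2m-1},\qquad\delta=2^{-\frac d2-m}\gamma,\qquad\ve_k=2^{\frac d2+m}\gamma^{k-1}\ve.$$
We shall construct times $t_k$ and functions $v_k\in\cW$, starting from $t_1=0$ and $v_1=z_0$. Let $z_k$ denote the solution of \eqref{kick} with the jumps $v_1,\dots,v_k$ at $t_1,\dots,t_k$, and let $w_k=u(t_k)-z_k(t_k)$. We require that
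\begin{equation}\label{ind}
t_k\le\sum_{i<k}\ell_i^{2m},\qquad\|v_k\|_{\cW}\le C_2\,2^{-k}\ve,\qquad\|\cT_{\ell_k}w_k\|_{H^m}\le\ve_k,
\end{equation}
where $C_2\ge2$ is independent of $k$. We take $\ve_*$ so small that $C_2\ve_*\le\eta_0$, $C_0C_2\ve_*\le1$ and $\ve_1\le\ve_\delta$.

For $k=1$, \eqref{ind} follows from \eqref{scaling}. Suppose that it holds up to the index $k$. Then $z_k$ exists on $[0,2]$ by Lemma \ref{local}(ii), and
\begin{equation}\label{zk}
\|z_k(t)\|_{\cW}+\|\pa_tz_k(t)\|_\infty\le C_0C_2\ve\le1\qquad\text{for }t\ge t_k.
\end{equation}
Moreover $t_k+2\ell_k^{2m}<1$. Since $\ell_k\le1$, the pair $(u,z_k)$ satisfies \eqref{hyp} at scale $\ell_k$ from time $t_k$. Lemma \ref{step} provides a time $t_{k+1}\in(t_k,t_k+\ell_k^{2m}]$ and a decomposition
$$u(t_{k+1})-z_k(t_{k+1})=v_{k+1}+w_{k+1}$$
such that
$$\|\cT_{\ell_k}v_{k+1}\|_{\cW}\le C_\delta\ve_k,\qquad\|\cT_{\ell_k}w_{k+1}\|_{H^m}\le\delta\ve_k.$$
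By uniqueness, $z_{k+1}=z_k$ before $t_{k+1}$, and so $z_{k+1}(t_{k+1})=z_k(t_{k+1})+v_{k+1}$. The notation $w_{k+1}$ is therefore consistent. By \eqref{scaling},
\begin{gather*}
\|v_{k+1}\|_{\cW}\le\ell_k^{-\alpha-2m}C_\delta\ve_k=2^{\frac d2+m}\gamma^{-1}C_\delta\,2^{-k}\ve,\\
\|\cT_{\ell_{k+1}}w_{k+1}\|_{H^m}\le2^{\frac d2+m}\delta\ve_k=\ve_{k+1}.
\end{gather*}
This closes the induction, with $C_2=\max\{2,\,2^{\frac d2+m+1}\gamma^{-1}C_\delta\}$.

The times $t_k$ increase to some $t_\infty\in(0,1)$. We have $u(t_k)=z_k(t_k)+w_k$, where $\|z_k(t_k)\|_\infty\le C\ve$ by \eqref{zk}, and $\|w_k\|_2\le\ve_k\to0$. Since $u$ is continuous, it follows that $\|u(t_\infty)\|_\infty\le C\ve$. After decreasing $\ve_*$, we conclude by applying Lemma \ref{local}(i) from time $t_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $f\in\dot H^m$, the inequalities of Sobolev and Bernstein give
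$$\|P_1f\|_{\cW}+\|(I-P_1)f\|_{H^m}\le C\|\nabla^mf\|_2.$$
Let $T_0\le t<T^*$, put $\ell=t^{1/2m}$, and take $f=\cT_\ell u_0$. Then
$$\|\nabla^mf\|_2=\ell^{-d/2}\|\nabla^mu_0\|_2\le C_1^{-d/4m}.$$
If $C_1$ is large, Proposition \ref{eps} applies at scale $\ell$ from time $0$. It gives
$$\|u(t)\|_\infty\le C\ell^{-\alpha-\frac d2}\|\nabla^mu_0\|_2=Ct^{-\frac{n-2m}{4m}}\|\nabla^mu_0\|_2.$$
Thus, if $T^*>T_0$, the solution is bounded on $[T_0,T^*)$. Hence $T^*=\infty$, and \eqref{smooth} holds.
\end{proof}

\section{The Proof of the decay estimates \eqref{decay} and \eqref{decayq}}

\subsection{The proof of Theorem \ref{thm1}}
Let $u$ be global with $\varkappa(u_0)\le\varkappa_0$, and take any $\eta$ with $\varkappa(u_0)<\eta\le2\varkappa_0$. If $s>0$ is small enough, then
$$z_0:=u_0\mathbf 1_{\{|u_0|\le s\}}\quad\text{satisfies}\quad\|z_0\|_{L^{q,\infty}}\le C\eta.$$
The difference $u_0-z_0$ is bounded and vanishes outside a set of finite measure, so it belongs to $L^2$.

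For small $\varkappa_0$, Lemma \ref{small} shows that the solution $z$ with data $z_0$ is global, and that $\|z(t)\|_\infty\le C\eta\,t^{-\alpha/2m}$. We apply Lemma \ref{local}(i) at scale $(t/2)^{1/2m}$ from time $t/2$, and then use the equation. This gives
\begin{equation}\label{zdecay}
\|\nabla^jz(t)\|_\infty\le C\eta\,t^{-\frac{\alpha+j}{2m}}\quad(0\le j\le2m),\qquad\|\pa_tz(t)\|_\infty\le C\eta\,t^{-\frac\alpha{2m}-1}.
\end{equation}
By Lemma \ref{diff}, $w=u-z$ belongs to $H^m$ at every positive time.

We first show that $w$ becomes small at large scales. By Lemma \ref{energy}, there is a constant $C_3$ such that, whenever \eqref{hyp} holds,
\begin{equation}\label{C3}
\|w(\tau)\|_{H^m}\le C_3\|w(0)\|_{H^m}\qquad\text{for some }\tau\in[\tfrac12,1].
\end{equation}
Since $d>0$, we can fix $\lambda\ge2$ with $C_3\lambda^{-d/2}\le\frac12$. Let $r_k=\lambda^k$ for $k\ge0$. From \eqref{zdecay} and \eqref{scaling},
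\begin{equation}\label{zsmall}
\|\cT_\ell z(t)\|_{\cW}+\ell^{2m}\|\cT_\ell\pa_tz(t)\|_\infty\le C\eta\qquad\text{if }t\ge\tfrac12r_k^{2m}\text{ and }\ell\le2r_{k+1}.
\end{equation}
We choose $\varkappa_0$ so small that the right side is at most $\min\{1,\ve_*/2\}$. We claim that there are times $s_k\in[\frac12r_k^{2m},2r_k^{2m}]$ such that
\begin{equation}\label{up}
\|\cT_{r_k}w(s_k)\|_{H^m}\le2^{-k}\|w(1)\|_{H^m}.
\end{equation}
Take $s_0=1$. Given $s_k$, \eqref{zsmall} allows us to apply \eqref{C3} at scale $r_{k+1}$ from time $s_k$. We obtain a time $s_{k+1}$ with $\frac12r_{k+1}^{2m}\le s_{k+1}-s_k\le r_{k+1}^{2m}$. It lies in the required interval, and
$$\|\cT_{r_{k+1}}w(s_{k+1})\|_{H^m}\le C_3\|\cT_{r_{k+1}}w(s_k)\|_{H^m}\le C_3\lambda^{-d/2}\|\cT_{r_k}w(s_k)\|_{H^m}.$$
This proves \eqref{up}.

Now let $t\in[3r_k^{2m},3r_{k+1}^{2m}]$, and put $\ell=(t-s_k)^{1/2m}$. Then $r_k\le\ell\le2r_{k+1}$ and $\ell^{2m}\ge t/3$. By \eqref{zsmall}, \eqref{up} and \eqref{scaling},
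$$\|\cT_\ell z(s_k)\|_{\cW}+\|\cT_\ell w(s_k)\|_{H^m}\le C\eta+2^{-k}\|w(1)\|_{H^m},$$
and this is at most $\ve_*$ when $k$ is large. Proposition \ref{eps}, applied at scale $\ell$ from time $s_k$, gives
$$t^{\frac1{p-1}}\|u(t)\|_\infty\le C\bigl(\eta+2^{-k}\|w(1)\|_{H^m}\bigr).$$
Hence $u$ is bounded. Letting first $t\to\infty$ and then $\eta\downarrow\varkappa(u_0)$, we obtain \eqref{decay}.

Suppose in addition that $u_0\in L^q$. Then $\varkappa(u_0)=0$, and we can choose $s$ so that also $\|z_0\|_q\le\eta$. By Lemma \ref{small}, $\|z(t)\|_q\le C\eta$ for all $t$. The functions $\cT_{r_k}w(s_k)$ are bounded in $L^\infty$ by \eqref{decay} and \eqref{zdecay}, and they tend to zero in $L^2$ by \eqref{up}. Since $2<q<\infty$,
$$\|w(s_k)\|_q=\|\cT_{r_k}w(s_k)\|_q\to0.$$
So $\|u(s_k)\|_q\le C\eta$ for some large $k$. For small $\eta$, Lemma \ref{small} then gives $\|u(t)\|_q\le C\eta$ for all $t\ge s_k$. As $\eta$ is arbitrary, \eqref{decayq} follows.\qed

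\subsection{The proof of Corollary \ref{cor}}
(i) Let $u_0\in\cG$. By Theorem \ref{thm1}, there is a time $t_*$ with $\|u(t_*)\|_q\le\eta_1/2$, where $\eta_1$ is the constant of Lemma \ref{small}. The solution $u$ is bounded on $[0,t_*]$, so this interval splits into finitely many intervals on which Lemma \ref{small} applies. Therefore, if $v_0\in L^q\cap L^\infty$ is close enough to $u_0$ in $L^q$, its solution $v$ exists on $[0,t_*]$ and satisfies $\|v(t_*)\|_q\le\eta_1$. Applying Lemma \ref{small} around the zero solution, we see that $v$ is global.

(ii) Since $0\in\cG$, part (i) gives $\lambda^*>0$. If $\lambda\varphi\in\cG$, then \eqref{lower} holds at $t=0$ with $z=0$. In view of \eqref{N2} and \eqref{N3}, it implies
$$c\lambda^{p+1}\|\varphi\|_{p+1}^{p+1}\le C\lambda^2\|\varphi\|_{H^m}^2.$$
Hence $\lambda^*<\infty$. If $\lambda^*\varphi$ belonged to $\cG$, part (i) would contradict the definition of $\lambda^*$. So the corresponding solution blows up in finite time.

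For $\lambda<\lambda^*$, let $u_\lambda$ be the global solution with data $\lambda\varphi$. We apply Lemma \ref{energy} with $z=0$ at an arbitrary scale. It shows that, for every $\tau>0$, the family $(u_\lambda)$ is bounded in
$$H^1(0,\tau;L^2)\cap L^2(0,\tau;H^m)\cap L^{p+1}((0,\tau)\times\R^n).$$
Along a sequence $\lambda\uparrow\lambda^*$, it therefore converges in $L^2_{\rm loc}$ and almost everywhere to a function $u^*$. The $L^{p+1}$ bound implies that $F(u_\lambda)\to F(u^*)$ in $L^1_{\rm loc}$. Thus $u^*$ is a global distributional solution with data $\lambda^*\varphi$. By continuous dependence in $L^\infty$, it agrees with the maximal mild solution up to the blow-up time. Finally, each $u_\lambda$ satisfies \eqref{smooth}, and this bound passes to the limit.\qed

\appendix

\section{Small perturbations in the critical space}

For completeness we prove the perturbation result used above. It is the standard semigroup argument of Weissler \cite{Weissler}; compare \cite{GG2}. Let $Y$ be either $L^q$ or the weak space $L^{q,\infty}$, the latter with a rearrangement invariant norm.

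\begin{lem}\label{small}
There are $\eta_1,c_1>0$ with the following property. Let $u$ be a bounded solution on $[0,\tau]$ with $\tau\sup_{[0,\tau]}\|u\|_\infty^{p-1}\le c_1$. Let $w_0\in L^\infty\cap Y$ satisfy $\|w_0\|_Y\le\eta_1$. Then the solution $v$ with data $u(0)+w_0$ exists on $[0,\tau]$, and $w=v-u$ satisfies
$$\sup_{0<t\le\tau}\Bigl(\|w(t)\|_Y+t^{\frac1{p-1}}\|w(t)\|_\infty\Bigr)\le C\|w_0\|_Y.$$
If $u=0$, then $\tau$ is arbitrary, so that $v$ is global.
\end{lem}

\begin{proof}
For $t\le\tau$ in the interval of existence of $v$, let $K(t)$ be the supremum above, taken over $(0,t]$. The function $w$ solves a linear equation with a bounded potential. Hence $K$ is finite and continuous, and $K(0+)\le C\|w_0\|_Y$.

Write $F(v)-F(u)=f_1+f_2$, where $|f_1|\le C\|u\|_\infty^{p-1}|w|$ and $|f_2|\le C|w|^p$. We use that $S(t)$ is bounded on $Y$, and that it maps $Y$ into $L^\infty$ with norm at most $Ct^{-1/(p-1)}$. Splitting the Duhamel integral at $t/2$, we see that $f_1$ contributes at most $Cc_1K(t)$ to $K(t)$.

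For $f_2$, fix $b\in(1,p)$ and let $r=q/b$. Then $r>1$ and $pr>q$. By interpolation, for $s\le t$,
$$\|f_2(s)\|_r\le C\|w(s)\|_Y^b\|w(s)\|_\infty^{p-b}\le CK(t)^ps^{-\frac{p-b}{p-1}}.$$
By \eqref{semi}, the Duhamel integral of $f_2$ is bounded in $L^q$ by
$$CK(t)^p\int_0^t(t-s)^{-\frac{b-1}{p-1}}s^{-\frac{p-b}{p-1}}\,ds\le CK(t)^p.$$
In $L^\infty$ it is bounded by
$$CK(t)^p\Bigl(t^{-\frac b{p-1}}\int_0^{t/2}s^{-\frac{p-b}{p-1}}\,ds+\int_{t/2}^ts^{-\frac p{p-1}}\,ds\Bigr)\le CK(t)^pt^{-\frac1{p-1}}.$$
Altogether,
$$K(t)\le C\|w_0\|_Y+Cc_1K(t)+CK(t)^p.$$
If $c_1$ and $\eta_1$ are small, a continuity argument gives $K(t)\le C\|w_0\|_Y$. In particular, $v$ cannot blow up in $[0,\tau]$.
\end{proof}

\end{document}
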